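\documentclass{llncs}
\usepackage{amsmath,amssymb,xspace}

\newcommand{\vpt}{\ensuremath{\mathsf{VPT}}\xspace}
\newcommand{\vpts}{\ensuremath{\mathsf{VPTs}}\xspace}
\newcommand{\pspace}{\textsc{PSpace}\xspace}
\newcommand{\ptime}{\textsc{PTime}\xspace}
\newcommand{\np}{\textsc{NP}\xspace}
\newcommand{\conp}{\textsc{coNP}\xspace}

\title{A Short Proof for Functionality of\\ Visibly Pushdown Transducers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
Visibly pushdown transducers are word transducers with a stack whose pushes
and pops are dictated by the input. Filiot, Raskin, Reynier, Servais and
Talbot proved that their functionality is decidable in \pspace. We give a
short, self-contained proof. It rests on one fact: in a transducer with $N$
states, the least pair of accepting runs with the same input and different
outputs has at most $5N^4$ distinct non-empty well-nested factors. This is
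shown by computing the rank of a triangular matrix, without word
combinatorics. The list of these factors certifies non-functionality, so the
proof even places the problem in \conp.
\end{abstract}

\section{Introduction}

A visibly pushdown automaton \cite{AM04} reads words over an alphabet divided
into \emph{calls}, on which it pushes, and \emph{returns}, on which it pops.
Two runs on the same input therefore move their stacks at the same moments.
A \emph{visibly pushdown transducer} (\vpt) \cite{RS08,FRRST10a} also writes
a word on each transition. It is \emph{functional} if no input has two
different outputs. This property is the key to testing equivalence, since two
functional transducers are equivalent exactly when they have the same domain
and their union is functional.

Two runs may write the same word at very different times. Take a \vpt with
two branches, both accepting the words $c_1c_2^nr_2^nr_1$, where $c_1,c_2$
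are calls and $r_1,r_2$ are returns. The first branch writes $a$ on $c_1$,
$ba$ on each $c_2$, and nothing on returns. The second writes nothing on
calls, $ab$ on each $r_2$, and $a$ on $r_1$. This \vpt is functional because
$a(ba)^n=(ab)^na$, although halfway through the input one branch is $2n+1$
letters ahead of the other.

We give a new proof of the main theorem of \cite{FRRST10a}: functionality of
\vpts is decidable in \pspace. The idea is as follows. Consider the least pair
of runs that witnesses non-functionality. If a well-nested factor of it is
replaced by a smaller one with the same end states, the two outputs become
equal. Reading outputs as integers, the effects of all these replacements form
a triangular matrix with non-zero diagonal. This matrix has rank at most $5$.
So the witness has few distinct well-nested factors, and an algorithm can
guess them all.

\paragraph{Related Work}
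The proof in \cite{FRRST10a} bounds the nesting depth of a shortest witness by
$8N^4$. It uses a theorem of Hakala and Kortelainen \cite{HK99} and a long
case analysis of word equations, and ends with Sch\"utzenberger's bound for
finite-state transducers \cite{Sch75}. The idea of shrinking a witness at
factors with the same four end states is taken from that proof.

The same authors later obtained a \ptime bound \cite{FRRST10b}, by reduction
to the equivalence of two morphisms on a context-free language. Such a
reduction had been used for deterministic transducers in \cite{SLLN09}, and
our view of two runs as a single word with two output morphisms comes from it.
The reduction is short, but the difficulty moves into Plandowski's theorem
\cite{Pla94}. Its proof passes to linear grammars, shows that a certain
system of fifteen word equations implies a sixteenth, builds a polynomial test
set, and gives an algorithm for comparing compressed words. We need none of
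these steps, and we do not reprove the \ptime bound. Mayer and Hamza
\cite{MH16}, who improve the test set, also argue on a least counterexample
in length-lexicographic order.

Another route is to guess a position where the outputs differ and to track it
with counters \cite{GI83}. In the presence of a stack or of trees, this relies
on Parikh's theorem \cite{EM06} or on emptiness of pushdown automata with
reversal-bounded counters, which gives a \conp bound even for $k$-valuedness
\cite{FRRST10b}. Thus the \conp bound below is not new.

The closest work in technique is that of Seidl, Maneth and Kemper
\cite{SMK18}, which builds on \cite{Sei90}. They read output words as numbers,
show that linear tree-to-string transducers act on these numbers by
multi-affine maps, and compute affine closures by fixpoint iteration. This
yields a randomized polynomial-time equivalence test. The numerical encoding
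and the use of finite dimension are therefore known (see also \cite{Saa15} for
linear algebra applied to word equations), and the triangular rank argument is
a standard tool in combinatorics \cite{BF92}. Our contribution is to apply them
directly to the least witness. No closure has to be computed, and the
algorithm never handles the encodings. The results cited in this section are
not used in the proof.

\paragraph{Organization of the paper}
Section~\ref{sec:def} defines \vpts and states the theorem.
Section~\ref{sec:words} recalls how to order words and how to read them as
numbers. Section~\ref{sec:witness} reduces the bound on the least witness to a
statement about word equations, which is proved in Section~\ref{sec:eq}.
Section~\ref{sec:algo} gives the algorithm.

\section{Visibly Pushdown Transducers}\label{sec:def}

We use the model of \cite{FRRST10a}, with an arbitrary finite non-empty output
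alphabet $\Omega$. The finite input alphabet $\Sigma$ is the disjoint union of
a set of calls and a set of returns, which we think of as opening and closing
brackets. A word is \emph{well nested} if it is the empty word $\epsilon$, or
has the form $c\,u\,r\,v$ with $c$ a call, $r$ a return, and $u,v$ well
nested. These occurrences of $c$ and $r$ are said to \emph{match}.

\begin{definition}\rm
A \vpt is a tuple $T=(Q,I,F,\Gamma,\delta)$. Here $Q$ is a finite set of
states, $I,F\subseteq Q$ are the initial and final states, $\Gamma$ is a
finite stack alphabet, and
$\delta\subseteq Q\times\Sigma\times\Omega^*\times\Gamma\times Q$ is a finite
set of transitions. The transition $(p,a,v,\gamma,q)$ goes from $p$ to $q$,
reads $a$ and writes $v$. It pushes $\gamma$ if $a$ is a call, and pops
$\gamma$ if $a$ is a return.
\end{definition}

We only consider runs that begin and end with an empty stack, and no
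transition can pop an empty stack. A return pops the symbol pushed by its
matching call. So a non-empty sequence of transitions is a \emph{run} exactly
when:
\begin{description}
\item[(R1)] the word it reads is well nested;
\item[(R2)] each transition ends in the state where the next one starts;
\item[(R3)] transitions at matching positions carry the same stack symbol.
\end{description}
A run is \emph{accepting} if it starts in $I$ and ends in $F$. Its
\emph{output} is the concatenation of the words it writes. The transducer is
\emph{functional} if accepting runs on the same input always have the same
output. The empty input can only have the output $\epsilon$, so we lose
nothing by leaving out empty runs.

\begin{theorem}\label{thm:main}
Functionality of \vpts is in \conp, and hence decidable in \pspace.
\end{theorem}

\section{Preliminaries on Words}\label{sec:words}

Given a finite ordered alphabet, we write $X<Y$ if the word $X$ is shorter than
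$Y$, or has the same length and is lexicographically smaller. Every non-empty
set of words has a least element, and $X<Y$ implies $AXB<AYB$ for all words
$A,B$.

Let $\beta=|\Omega|+1$, and identify the letters of $\Omega$ with the digits
$1,\dots,\beta-1$. For $v\in\Omega^*$, let $[v]$ be the integer written $v$ in
base $\beta$, with $[\epsilon]=0$. Since the digit $0$ is not used, different
words give different integers. For all $x,v,y\in\Omega^*$ we have
\begin{equation}\label{eq:base}
[xvy]\;=\;[x]\,\beta^{|y|}\cdot\beta^{|v|}\;+\;\beta^{|y|}\cdot[v]\;+\;[y].
\end{equation}

\section{From the Least Witness to Word Equations}\label{sec:witness}

Fix a \vpt $T$ with $N$ states. A \emph{step} is a pair of transitions that
read the same letter. It counts as a call or a return according to that
letter, so we may speak of well-nested words of steps. For a word of steps
$X$, let $f(X)$ be the concatenation of the words written by its first
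components, and $g(X)$ the same for its second components. Both $f$ and $g$
are morphisms.

A \emph{double run} is a word of steps whose first components form a run, say
from $p$ to $q$, and whose second components form a run, say from $p'$ to
$q'$. Its \emph{type} is $(p,q,p',q')$. It is \emph{accepting} if both runs
are, which depends only on the type. A \emph{witness} is an accepting double
run $W$ with $f(W)\neq g(W)$. Thus $T$ is non-functional exactly when it has a
witness.

\begin{lemma}\label{lem:replace}
Let $AZB$ be a double run, with $Z$ non-empty and well nested. Then $Z$ is a
double run. If $Z'$ is a double run of the same type as $Z$, then $AZ'B$ is a
double run of the same type as $AZB$.
\end{lemma}

\begin{proof}
The positions of $Z$ are matched among themselves, so $Z$ inherits (R2) and
(R3) in both components. Replacing $Z$ by the well-nested word $Z'$ keeps the
whole word well nested and leaves the matching between positions of $A$ and
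$B$ unchanged. This gives (R1) and (R3) for $AZ'B$. Condition (R2) and the type
are preserved because $Z'$ starts and ends in the same states as $Z$. \qed
\end{proof}

Order the steps arbitrarily, and order words of steps as in
Section~\ref{sec:words}. In the next lemma, factors are counted as words: a
factor that occurs many times is counted once.

\begin{lemma}\label{lem:few}
If $T$ is non-functional, then its least witness has at most $5N^4$ distinct
non-empty well-nested factors.
\end{lemma}

\begin{proof}
Let $W$ be the least witness. By Lemma~\ref{lem:replace}, each of these
factors is a double run, and so has one of $N^4$ types. Let $Z_1>\dots>Z_k$ be
the factors of one given type. It suffices to show that $k\leq5$.

For each $i$, choose a factorization $W=A_iZ_iB_i$. If $i<j$, then
$A_iZ_jB_i$ is an accepting double run by Lemma~\ref{lem:replace}. It is
smaller than $W$, so it is not a witness. Hence the equation
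\[
f(A_i)\,f(Z_j)\,f(B_i)\;=\;g(A_i)\,g(Z_j)\,g(B_i)
\]
holds whenever $i<j$. It fails whenever $i=j$, because it then reads
$f(W)=g(W)$. Theorem~\ref{thm:eq} below gives $k\leq5$. \qed
\end{proof}

\section{Triangular Systems of Word Equations}\label{sec:eq}

\begin{theorem}\label{thm:eq}
Let $x_i,v_i,y_i,x'_i,v'_i,y'_i\in\Omega^*$ for $1\leq i\leq k$. If the
equation
\[
x_i\,v_j\,y_i\;=\;x'_i\,v'_j\,y'_i
\]
holds whenever $i<j$ and fails whenever $i=j$, then $k\leq5$.
\end{theorem}

\begin{proof}
Let $M$ be the $k\times k$ matrix with entries
$M_{ij}=[x_iv_jy_i]-[x'_iv'_jy'_i]$. It is triangular with non-zero diagonal,
so its rank over $\mathbb{Q}$ is $k$. By (\ref{eq:base}), every row of $M$ is
a linear combination of the five vectors
\[
\bigl(\beta^{|v_j|}\bigr)_j,\qquad \bigl([v_j]\bigr)_j,\qquad
\bigl(\beta^{|v'_j|}\bigr)_j,\qquad \bigl([v'_j]\bigr)_j,\qquad (1)_j .
\]
So its rank is at most $5$. \qed
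\end{proof}

\section{A \pspace Algorithm for Functionality}\label{sec:algo}

The least witness may be exponentially long, but the list of its well-nested
factors describes it in polynomial size. We check this description with the
usual technique for reading a letter of a compressed word (see \cite{Loh12}).

\paragraph{Proof of Theorem~\ref{thm:main}.}
We show that non-functionality is in \np. Let $m$ be the greatest length of a
word written by a transition. The algorithm guesses an integer $n$ with
$1\leq n\leq5N^4$, a position $\ell$ with $1\leq\ell\leq2^{n+1}m$ written in
binary, and rules
\begin{equation}\label{eq:rules}
Z_i\;=\;c_i\,Z_{j_i}\,r_i\,Z_{k_i}\qquad(1\leq i\leq n),
\end{equation}
where $c_i$ is a call step, $r_i$ is a return step, and $0\leq j_i,k_i<i$.
With $Z_0=\epsilon$, the rules define well-nested words $Z_1,\dots,Z_n$. The
algorithm then does the following, without writing these words out.

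\begin{enumerate}
\item For $i=1,\dots,n$ in turn, it checks that $Z_i$ is a double run and
records its type. The words $Z_{j_i}$ and $Z_{k_i}$ are empty or already
checked. So it only has to compare, in each component, the stack symbols of
$c_i$ and $r_i$, and the states where consecutive non-empty pieces of
(\ref{eq:rules}) meet. It then checks that $Z_n$ is accepting.

\item It computes all the lengths $|f(Z_i)|$ and $|g(Z_i)|$ in binary, by
adding the lengths for the four pieces of (\ref{eq:rules}). By induction they
are at most $2m(2^i-1)$.

\item It finds the $\ell$-th letter of $f(Z_n)$, taken to be a blank if this
word is too short. For this, the lengths tell which of the four pieces of
(\ref{eq:rules}) contains the position, and at which offset. If that piece is
a step, the letter is read off. Otherwise the search continues in a word $Z_j$
of smaller index, so it ends within $n$ rounds. The algorithm does the same for
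$g(Z_n)$, and accepts if the two results differ.
\end{enumerate}

All this takes polynomial time. If the algorithm accepts, then $Z_n$ is a
witness.

Conversely, suppose that $T$ is non-functional, and let $W$ be its least
witness. List the non-empty well-nested factors of $W$ as $Z_1<\dots<Z_n=W$.
They are double runs by Lemma~\ref{lem:replace}, and $n\leq5N^4$ by
Lemma~\ref{lem:few}. Each $Z_i$ has the form $c\,X\,r\,Y$, where $X$ and $Y$
are shorter well-nested factors of $W$. So $X$ and $Y$ are among
$Z_0,\dots,Z_{i-1}$, which gives rules of the form (\ref{eq:rules}). The
algorithm accepts on guessing these rules and the first position where $f(W)$
and $g(W)$, padded with blanks, differ.

Hence functionality is in \conp. Trying all guesses one after another decides
it deterministically in polynomial space. \qed

\end{document}
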